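\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bI{\mathbb{I}}
\newcommand\bL{\mathbb{L}}
\newcommand\bP{\mathbb{P}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\sI{\mathscr{I}}
\renewcommand\O{\mathscr{O}}
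\renewcommand\H{\mathrm{H}}
\renewcommand\L{\Lambda}
\newcommand\oR{\mathbf{R}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\Art{\mathrm{Art}}
\newcommand\Alg{s\mathrm{Alg}}
\newcommand\ddef{\mathrm{Def}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\begin{abstract}
We determine which derived deformation functors come from schemes, over any field and in any characteristic, equal or mixed. The only conditions are that there be no higher automorphisms and that the functor be independent of the base ring. The scheme can always be chosen integral, separated and locally open in an infinite-dimensional affine space.
\end{abstract}

\title{The derived deformation functors which come from schemes}
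\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Pri2}, Pridham attached a derived deformation functor to every simplicial deformation complex (SDC), and so to every scheme $X$ over a field $k$. Its cohomology groups are $\H^i(\ddef_X)=\Ext^{i+1}(\bL_{X/k},\O_X)$. Two constraints on derived deformations of schemes are evident. The cohomology vanishes below degree $-1$, and the notion of a deformation over an Artinian ring $A$ makes no reference to a base ring $\L\to A$. We show that there are no other constraints.

\begin{theorem*}
Let $k$ be any field, and let $F$ be a derived deformation functor defined on all Artinian simplicial local rings with residue field $k$. Then $F\simeq\ddef_X$ for some $k$-scheme $X$ if and only if $\H^i(F)=0$ for all $i<-1$. In that case $X$ can be taken integral, separated, and covered by open subschemes of affine spaces $\Spec k[x_s:s\in S]$.
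\end{theorem*}

Nothing is assumed about the size of the groups $\H^i(F)$, or about algebraisability. Suppose that $\L=W(k)$ for $k$ perfect of characteristic $p$, or that $\L=k$ is algebraic over $\Q$. Then three classes of functors over $\L$ coincide: those coming from schemes, those coming from SDCs, and those with no cohomology below degree $-1$. The answer over a general $\L$ is Corollary \ref{overL}. Our schemes are not of finite type, and in this generality they cannot be (Remark \ref{size}).

The closest earlier result is Vakil's Murphy's law \cite{Vak}, based on Mn\"ev's theorem. It finds every singularity of finite type over $\Z$ in the deformation space of a smooth projective variety, up to smooth parameters. We allow larger schemes, and in return prescribe the whole functor exactly, including its automorphisms and derived structure. Derived deformation functors were classified algebraically in \cite{Pri1} and \cite{Lur1} in characteristic $0$, and by Brantner and Mathew \cite{BM} in general. Those classifications do not say which functors come from schemes.

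The main difficulty in characteristic $p$ is to show that the affine line has no derived deformations as a ring scheme (Theorem \ref{rigid}). For this we use Troesch's complexes \cite{Tro}, in the spirit of the $\Ext$ calculations of \cite{FLS} and \cite{Tou}. For related questions about ring stacks over discrete rings, see \cite{LM}. The scheme $X$ is an infinite analogue of the wonderful models of \cite{DP}. We construct it in families by adapting the description of derived blow-ups by Weil restriction due to Hekking, Khan and Rydh (\cite{Hek}, \cite{HKR}).

Section \ref{background} collects background material, and Section \ref{line} proves rigidity of the affine line. Section \ref{diagrams} uses this in an argument of Tannakian type, showing that $F$ governs deformations of a diagram of affine spaces. In Section \ref{arrangements} we replace the diagram by an arrangement of subschemes of a projective space, and in Section \ref{blowup} we blow up the arrangement and deduce the theorem. Appendix \ref{compare} checks that, for the schemes we construct, our model for $\ddef_X$ agrees with that of \cite{Pri2}.

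\tableofcontents

\section{Derived deformation functors}\label{background}

We work with $\infty$-categories, so limits, colimits and tensor products are derived. Write $\Alg_A$ for the $\infty$-category of simplicial commutative $A$-algebras. Fix a field $k$.

\subsection{Absolute and relative functors}

\begin{definition}
Let $\Art$ consist of simplicial commutative rings $A$ over $k$ for which $\pi_0A$ is local Artinian with residue field $k$, and $\pi_*A$ has finite length. Call a map surjective if it is so on $\pi_0$. A \emph{derived deformation functor} is a functor $F$ from $\Art$ to spaces, with $F(k)$ contractible, which preserves pullbacks along surjections. Set $\H^i(F)=\pi_{n-i}F(k\oplus k[n])$ for $n\gg0$. A map $F\to G$ is \emph{smooth} if $F(A)\to F(B)\by_{G(B)}G(A)$ is surjective on $\pi_0$ for all surjections $A\to B$.
\end{definition}

Let $\L$ be an object of $\Art$ or a complete local Noetherian ring with residue field $k$. Write $\Spf\L$ for the functor it corepresents, and $\Art_\L$ for the category of $\L$-algebras in $\Art$. Replacing $\Art$ by $\Art_\L$ defines derived deformation functors \emph{over $\L$}. These are the same as maps $G\to\Spf\L$, and we denote their cohomology by $\H^*(G/\L)$. For discrete $\L$ they are the functors of \cite{Pri2} \S1.6. For contrast, we call functors on $\Art$ \emph{absolute}.

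For a set $S$, the formal affine space $\hat\bA^S_\L$ is the filtered colimit of the functors $\Spf(\L[t_s:s\in S]/\mathfrak a)$, over monomial ideals $\mathfrak a$ omitting only finitely many monomials. We use the following standard facts.

\begin{proposition}\label{standard}
\begin{enumerate}
\item A map is an equivalence if it induces isomorphisms on cohomology. It is smooth if and only if its relative cohomology vanishes in positive degrees.
\item Every $F$ admits a smooth map $U\to F$ such that $\H^{<0}(U)=0$ and every smooth map to $U$ has a section.
\item If $\H^i(G/\L)=0$ for $i\neq0$, then $G\simeq\hat\bA^S_\L$ for some $S$.
\item If $\H^{<0}(G/k)=0$, then $G$ is pro-represented by a simplicial pro-Artinian $k$-algebra $R_\bullet$, which can be chosen with each $\Spf R_n$ a formal affine space.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2), see \cite{Lur1} \S\S1.2, 1.5. There $U$ is pro-representable, and is built from the initial object $\Spf k$ by the small object argument, so it lifts against smooth maps. For (3), let $S$ be a basis of $\H^0(G/\L)$, and well-order the monomials compatibly with degree. Smoothness allows us to build a map $\hat\bA^S_\L\to G$ one monomial at a time, with prescribed tangent map, and (1) applies. Part (4) is the derived Schlessinger theorem together with cofibrant replacement; see \cite{Pri1} \S\S1--2, and also \cite{GV} \S4.
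\end{proof}

\subsection{Deformations of diagrams}

\begin{definition}
Given a diagram $Y$ of $k$-schemes indexed by a small $\infty$-category $\bI$, let $\ddef_Y(A)$ be the space of $\bI$-diagrams of derived $A$-schemes, equipped with an identification of the base change to $k$ with $Y$.
\end{definition}

This is an absolute derived deformation functor, because connective modules and algebras glue along surjections (\cite{Lur2} \S16.2; see also \cite{BT} \S3).

For a map $f:Y\to Y'$ of diagrams, the deformations of $f$ with fixed source and target have tangent complex
$$
\bT(Y\to Y')=\varprojlim_{i\to j}\oR\Hom_{Y_i}(\bL_{Y'_j/k}|_{Y_i},\O_{Y_i}),
$$
the limit being over the twisted arrow category of $\bI$. This construction preserves limits in $Y'$. Write $\bT(Y)$ when $f$ is the identity. Taking automorphisms of trivial deformations gives $\H^i(\ddef_Y)=\H^{i+1}\bT(Y)$.

\begin{lemma}\label{localise}
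If $u:\bI'\to\bI$ is a localisation, then $\ddef_Y\simeq\ddef_{Y\circ u}$. Every small $\infty$-category is a localisation of an infinite poset. A poset is a localisation of its poset of non-empty finite chains, ordered by reverse inclusion, via $\tau\mapsto\min\tau$.
\end{lemma}
\begin{proof}
The first statement holds because a deformation of an equivalence is an equivalence. The others are \cite{Ker} Tags 02MD and 02ME; to make a poset infinite, take its product with $\mathbb N$.
\end{proof}

\subsection{Thin subsets}

\begin{definition}
An \emph{affine space} is the spectrum of a polynomial $k$-algebra on any set of variables. Call a scheme \emph{uniformly rational} if it is covered by open subschemes of affine spaces. The \emph{height} of a point is the dimension of its local ring. A closed subset of a uniformly rational scheme is \emph{thin} if all its points have infinite height.
\end{definition}

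A prime of a polynomial ring has infinite height exactly when its contractions to finitely many variables have unbounded height. In particular, a point has infinite height if it is a common zero of infinitely many functions whose differentials are independent there.

\begin{lemma}\label{hartogs}
If $j:Y^\circ\to Y$ is the complement of a thin subset, then $\oR j_*\O=\O$. Hence $\oR\Hom_Y(\mathscr E,\O)\simeq\oR\Hom_{Y^\circ}(\mathscr E,\O)$ for every complex $\mathscr E$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is a basic open subset of an affine space. Let $C$ be the thin subset, and fix $h$. Each point of $C$ lies in some $V(\mathfrak b)$, with $\mathfrak b$ an ideal of height $\ge h$ involving finitely many variables. By compactness of the constructible topology, finitely many of these sets cover $C$, so we may take a single $\mathfrak b$. Since $\mathfrak b$ contains a regular sequence of length $h$, the local cohomology sheaves of $\O$ along $V(\mathfrak b)$ vanish below degree $h$. The same then holds for cohomology with supports in $C$, and $h$ was arbitrary.
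\end{proof}

By descent, the lemma also applies to stacks which are locally quotients of uniformly rational schemes by finite-dimensional split tori.

Write $\bP(W)=\Proj\Sym W$. For $W$ infinite-dimensional, the lemma applied to the affine cone gives $\oR\Gamma(\bP(W),\O(d))=\Sym^dW$. It gives the analogous formula over any uniformly rational base, and hence for finite products of such spaces. For any $f:Y\to\bP(W)$, the Euler sequence gives
\begin{equation}\label{euler}
\bT(Y\to\bP(W))=\mathrm{cone}\big(\oR\Gamma(Y,\O)\to\Hom_k(W,\oR\Gamma(Y,f^*\O(1)))\big).
\end{equation}

\section{Rigidity of the affine line}\label{line}

\subsection{Natural derivations}

In this section $\O$ is the forgetful functor $\Alg_k\to\Alg_\Z$, which is the affine line regarded as a ring scheme. An $\O$-module $M$ assigns a $B$-module $M(B)$ functorially to each $B\in\Alg_k$. All functors considered will be accessible.

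\begin{definition}
Given $\Phi:\Alg_k\to\Alg_\Z$ with a map $\Phi\to\O$, let $\Der(\Phi,M)=\oR\Hom_\Phi(\bL_{\Phi/\Z},M)$. For connective $M$, this complex classifies natural lifts $\Phi\to\O\oplus M[n]$.
\end{definition}

We will repeatedly use the fact that an adjunction $J\dashv U$ induces equivalences
\begin{equation}\label{adj}
\Map(\Phi\circ U,\Psi)\simeq\Map(\Phi,\Psi\circ J)
\end{equation}
between spaces of natural transformations.

Let $k_0\subset k$ be the prime field, and $\cP$ the category of finitely generated polynomial $k_0$-algebras. Apply (\ref{adj}) to base change from $k_0$ to $k$, and note that the forgetful functor on $\Alg_{k_0}$ is left Kan extended from $\cP$. This gives
\begin{equation}\label{poly}
\Der(\O,M)\simeq\oR\Hom_\cP(\bL_{-/\Z},M(-\ten_{k_0}k)).
\end{equation}
The right-hand side is calculated in the derived category of the abelian category of functorial modules on $\cP$. Write $\Omega$ and $\O_k$ for the modules $R\mapsto\Omega_{R/k_0}$ and $R\mapsto R\ten_{k_0}k$.

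\begin{proposition}\label{char0}
If $k_0=\Q$, then $\Ext^*_\cP(\Omega,\O_k)=0$.
\end{proposition}
\begin{proof}
First work with functors from $\cP$ to $\Q$-vector spaces. The functor $R\mapsto\Q[R^m]$ is projective, and its maps to $\O_k$ are polynomials in $m$ variables. Thus the bar complex of the additive group $R^n$ is a complex of projectives. Applying $\Hom(-,\O_k)$ to it calculates $\H^*(\bG_a^n,k)=\bigwedge^*k^n$.

The map $[g_1|\cdots|g_j]\mapsto g_1\wedge\dots\wedge g_j$ is a quasi-isomorphism from the bar complex to $\bigoplus_j\bigwedge^j_\Q(R^n)[j]$. Determinants already give a copy of $\bigwedge^jk^n$ in $\Hom(\bigwedge^j_\Q(R^n),\O_k)$. By counting dimensions, these are all the homomorphisms, and the higher $\Ext$ groups vanish. Passing to the summand $R^{\ten n}$ of $\bigwedge^n_\Q(R^n)$, we get $\oR\Hom(R^{\ten n},\O_k)=k$, spanned by multiplication.

Now take the Hochschild complex $R\ten R^{\ten\bullet}$. Applying $\oR\Hom_\cP(-,\O_k)$ gives the constant cosimplicial vector space $k$. By the Hochschild--Kostant--Rosenberg theorem, the Hochschild complex is naturally quasi-isomorphic to $\bigoplus_n\Omega^n[n]$. The summand $n=0$ accounts for $k$, so the summand $n=1$ contributes nothing.
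\end{proof}

\subsection{Characteristic $p$}

Now let $k_0=\Fp$, and write $\phi$ for Frobenius on $\Alg_{\Fp}$. Let $J$ be left adjoint to the endofunctor $B\mapsto B[t]/t^p$, with unit $r\mapsto\sum_{i<p}r_it^i$. It preserves $\cP$, since $J(\Fp[x])=\Fp[x_0,\dots,x_{p-1}]$. Giving $r_i$ weight $i$ defines a grading $J=\bigoplus J_m$ with $J_0(R)=R$. Differentiation in $t$ induces a natural derivation $\partial$ of $J$, with $\partial r_i=(i+1)r_{i+1}$ and $\partial^p=0$.

\begin{lemma}[Troesch]\label{troesch}
For $R\in\cP$, the following sequence is exact:
$$
0\to R\xrightarrow{\phi}J_0\xrightarrow{\partial}J_1\xrightarrow{\partial^{p-1}}J_p\xrightarrow{\partial}J_{p+1}\xrightarrow{\partial^{p-1}}J_{2p}\to\cdots.
$$
\end{lemma}
\begin{proof}
This is in \cite{Tro}; we include an argument. It suffices to show that, as a graded module over the Hopf algebra $\Fp[\partial]/\partial^p$, $J(R)$ is the sum of $\phi(R)$ and a free module. Taking tensor products reduces us to $R=\Fp[x]$, for which $J(R)=\Sym K$ with $K$ free of rank one.

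The modules $\Sym^dK$ and $\bigwedge^dK$ with $p\nmid d$ are summands of tensor products with $K$, so are free. If $p\mid d>0$, the Koszul complex therefore exhibits $\Sym^{d-p}K$ as a $(p-1)$th syzygy of $\Sym^dK$. The trivial module is its own $(p-1)$th syzygy, so by induction $\Sym^dK$ is the sum of a trivial module and a free one. The element $x_0^d$ is killed by $\partial$ and has weight $0$, so it spans a trivial summand.
\end{proof}

For a module $M$ on $\cP$, let $M^{[s]}(R)$ be $M(R)\ten_{\Fp}k$, with $R$ acting through $\phi^s$. In particular $J_0^{[0]}=\O_k$.

\begin{proposition}\label{charp}
For all $s\ge0$, the group $\Ext^i_\cP(\Omega,J_0^{[s]})$ is $k$ for $i=2p^s$, and zero otherwise.
\end{proposition}
\begin{proof}
Put $q=p^{s+1}$ and $C=\Fp[t]/t^p$. For any module $M$ on $\Alg_{\Fp}$, (\ref{adj}) identifies natural $\Fp$-linear derivations $R\to M(JR)$ with natural derivations $B\ten C\to M(B)$. Hence
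$$
\oR\Hom_\cP(\Omega,M\circ J)\simeq\oR\Hom_\cP(\Omega,M)\oplus\oR\Hom_C(\bL_{C/\Fp},M(\Fp)),
$$
naturally in $M$, with the first summand coming from $R=J_0(R)\subset J(R)$. The second summand is $M(\Fp)\oplus M(\Fp)[-1]$. Its generators are the coefficient of $t$ and the extension $\Fp[t]/t^{p+1}\to C$.

For $M(B)=B$, the first generator is the derivation $r\mapsto r_1$, which takes values in $J_1$. The second is the pullback of $J(R)[t]/t^{p+1}$ along $R\to J(R)[t]/t^p$. This is induced from an extension of $R$ by $J_p$, namely the subring in which the coefficient of $t^p$ has weight $p$.

Push these classes forward along the $q$th power map to $M=J_0^{[s+1]}$, extended to $\Alg_{\Fp}$ by sifted colimits. They become a basis for $\Ext^*_\cP(\Omega,\bigoplus_{m>0}J_m^{[s+1]})$, and come from the summands $m=q$ and $m=pq$. So for $m>0$,
$$
\Ext^i_\cP(\Omega,J_m^{[s+1]})=\begin{cases}k&(i,m)=(0,q)\text{ or }(1,pq),\\0&\text{otherwise.}\end{cases}
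$$

Write $e_s=\oR\Hom_\cP(\Omega,J_0^{[s]})$. Since $\partial$ is linear over $p$th powers, Lemma \ref{troesch} resolves $J_0^{[s]}$ by modules $J_m^{[s+1]}$, with $J_{np}^{[s+1]}$ in degree $2n$. The hypercohomology spectral sequence shows that the fibre of $\phi:e_s\to e_{s+1}$ has cohomology $k$ in degrees $2p^s$ and $2p^{s+1}+1$, and none elsewhere. These degrees are not adjacent, so no differential is possible.

The map $\phi:e_s\to e_{s+1}$ is zero on cohomology. Indeed, Frobenius is an endomorphism of the identity functor of $\cP$, so it gives a map $M(\phi):M\to\phi_*M$ natural in the module $M$, and $\phi_*$ is exact. For any $\xi:\Omega\to M[i]$ we thus have $M(\phi)\circ\xi=\phi_*\xi\circ\Omega(\phi)$, and $\Omega(\phi)=0$.

Therefore $\H^i(e_s)\oplus\H^{i-1}(e_{s+1})$ is $k$ for $i=2p^s$ and $i=2p^{s+1}+1$, and is zero otherwise. As this holds for all $s$, the complex $e_{s+1}$ has no cohomology below degree $2p^{s+1}$. Hence $\H^{2p^s}(e_s)=k$ for all $s$. The class in degree $2p^{s+1}+1$ is then accounted for by $e_{s+1}$, so $e_s$ has no other cohomology.
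\end{proof}

\begin{theorem}\label{rigid}
For every field $k$, we have $\Der(\O,\O)\simeq0$.
\end{theorem}
\begin{proof}
In characteristic $0$, combine (\ref{poly}) with Proposition \ref{char0}. In characteristic $p$, there is a natural triangle $R[1]\to\bL_{R/\Z}\to\Omega_{R/\Fp}$. By Proposition \ref{charp}, it suffices to show that the connecting map $k\to\Ext^2_\cP(\Omega,\O_k)=k$ is non-zero.

If it were zero, there would be a functorial square-zero extension $\tilde R$ of $R\in\cP$ by $R\ten k$, in which $p$ is the element $1\ten1$ of the kernel. For $R=\Fp[x]$, choose a lift of $x$ which maps to $0$ under $x\mapsto0$. By functoriality this gives natural lifts $[r]\in\tilde R$, with $[0]=0$. The polynomial $c(x,y)=[x+y]-[x]-[y]\in k[x,y]$ vanishes on both axes, so has no terms of degree $\le1$. But in the kernel $k[x]$ we have
$$
0=[px]=p[x]+\sum_{i=1}^{p-1}c(ix,x)=x+\sum_{i=1}^{p-1}c(ix,x),
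$$
a contradiction.
\end{proof}

\subsection{Recovering points from functions}

Take $B\in\Alg_k$, and a cofiltered system of $m$-connective complexes $N_\alpha$ over $k$ whose homology groups are finite-dimensional. Then
\begin{equation}\label{ml}
\varprojlim(N_\alpha\ten_kB)=\Hom_k(\varinjlim N_\alpha^\vee,B)\quad\text{is $m$-connective.}
\end{equation}

\begin{definition}
For a functor $G$ over $k$ with $\H^{<0}(G/k)=0$, let $\O_G(B)$ be the limit of $C\ten_kB$ over all $C\in\Art_k$ and $y\in G(C)$. If $\{C_\alpha\}$ pro-represents $G$, this is $\varprojlim C_\alpha\ten_kB$.
\end{definition}

\begin{proposition}\label{points}
For $A\in\Art_k$, evaluation is an equivalence from $G(A)$ to the space $G^\natural(A)$ of natural ring homomorphisms $\O_G(B)\to A\ten_kB$ lifting the augmentation $\O_G(B)\to B$.
\end{proposition}
Note that the homomorphisms are not required to be continuous, or even $k$-linear.
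\begin{proof}
Take $R_\bullet$ as in Proposition \ref{standard}(4), and put $G^n=\Spf R_n$. Then $G=\mathrm{Tot}\,G^\bullet$, and the formula in (\ref{ml}) shows that $\O_G=|\O_{G^\bullet}|$. We may therefore assume that $G=\hat\bA^S_k$, so that $\O_G(B)=B[[t_s:s\in S]]$ is a product of copies of $B$ indexed by monomials. Since $G^\natural$ is a derived deformation functor over $k$, we need only show that $\Der(\O_G,\O)$ is $\bigoplus_Sk$, with basis given by the coefficients of the $t_s$.

Let $J_S$ be left adjoint to $B\mapsto B[[t_s:s\in S]]$ on $\Alg_k$, and write $J_t$ for the case of a single variable. Since $B[[t]]\ten_{B[t]}B=B$, the rings $B[[t]]$ and $B[t]$ have the same derivations into $B$-modules. So for any $\O$-module $M$, (\ref{adj}) gives $\Der(\O,M\circ J_t)\simeq\Der(\O,M)\oplus M(k)$. In other words,
\begin{equation}\label{onevar}
\Der(\O,(M\circ J_t)/M)\simeq M(k),
\end{equation}
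where $m\in M(k)$ corresponds to $m$ times the coefficient of $t$.

For a polynomial ring $R$, the algebra $J_S(R)$ is graded by monomials in the $t_s$, and the weights supported on $S'\subset S$ make up $J_{S'}(R)$. Order $S$ totally and set $M=\bigoplus_{s\in S}J_{<s}$. We have $J_{\le s}=J_{<s}\circ J_t$, so sorting monomials by their largest variable gives
$$
J_S/\O\cong\bigoplus_sJ_{\le s}/J_{<s}\cong(M\circ J_t)/M.
$$
By (\ref{adj}), Theorem \ref{rigid} and (\ref{onevar}) in turn,
$$
\Der(\O_G,\O)\simeq\Der(\O,J_S)\simeq\Der(\O,J_S/\O)\simeq M(k)=\bigoplus_Sk,
$$
with the required basis.
\end{proof}

\section{Diagrams of affine spaces}\label{diagrams}

Fix an absolute functor $F$ with $\H^{<-1}(F)=0$, and let $\iota:\Spf k\to F$ be its unique $k$-point. We will recover $F$ from the category of algebras over it.

\begin{definition}
Let $\Alg(F)$ be the limit of the categories $\Alg_A$ over all $A\in\Art$ and $x\in F(A)$, and define connective modules on $F$ similarly. Write $R(A,x)$ for the components of an object $R$, and $\iota^*R$ for the component at $k$.
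\end{definition}

These categories are presentable, with colimits calculated componentwise.

For $x\in F(A)$, put $G_x=\Spf A\by_F\Spf k$, regarded as a functor over $k$ by the second projection. Since $\H^{<0}(\Spf A)=0$ and $\H^{<-1}(F)=0$, we have $\H^{<0}(G_x/k)=0$.

\begin{lemma}\label{push}
The right adjoint of $\iota^*:\Alg(F)\to\Alg_k$ is given by $(\iota_*B)(A,x)=\O_{G_x}(B)$.
\end{lemma}
\begin{proof}
The formula is that for right Kan extension, so we need only check that it commutes with base change along maps $A\to A'$. Let $\{C_\alpha\}$ pro-represent $G_x$ over $k$; these rings are also $A$-algebras. We must show that
$$
N\ten_A\varprojlim(C_\alpha\ten_kB)\to\varprojlim\big((N\ten_AC_\alpha)\ten_kB\big)
$$
is an equivalence for $N=A'$. It is so for perfect $N$. The $A$-module $A'$ is almost perfect, so for each $m$ it receives a map from a perfect module with $m$-connective cone. For that cone both sides are $m$-connective, by (\ref{ml}).
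\end{proof}

\begin{lemma}\label{dense}
There is a small full subcategory $\bI\subset\Alg(F)$ such that $\iota^*$ is the left Kan extension of $\iota^*|_\bI$, and $\iota^*R$ is a polynomial algebra on infinitely many variables for all $R\in\bI$.
\end{lemma}
\begin{proof}
Take $U\to F$ as in Proposition \ref{standard}(2). Its relative cohomology lies in degree $0$, so each $U_x=U\by_F\Spf A$ is a formal affine space over $A$. For an $A$-module $N$, the functions on $U_x$ with values in $N$ form a product of copies of $N$ indexed by monomials. This functor of $N$ is thus corepresented by a free $A$-module, compatibly with base change. These free modules define a module $\mathscr D$ on $F$ with $\oR\Hom(\mathscr D,M)=\Gamma(U,M)$. Put $T=\Sym\mathscr D$. Then $\iota^*T$ is polynomial on a non-empty set, and $\Map(T,R)$ is the space underlying $\Gamma(U,R)$.

Let $M$ be a connective module on $F$. The lifts of a given point of $\iota^*M$ form a functor smooth over $U$, which has a section. So $\Gamma(U,M)\to\iota^*M$ is surjective on $\pi_0$. Likewise, for a section of $M[n]$ over $U$ with $n>0$, the nullhomotopies extending a chosen one over $k$ form a functor smooth over $U$. So $\Gamma(U,M)$ is connective.

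Being exact and preserving connectivity, $\Gamma(U,-)$ preserves geometric realisations of connective modules. It is also conservative on them. For if $M\ne0$, and $n$ is least with $\pi_n\iota^*M\neq0$, then $M[-n]$ is connective by Nakayama's lemma, so $\pi_n\Gamma(U,M)\ne0$.

Choose an uncountable regular cardinal $\kappa$ for which $T$ is $\kappa$-compact. Let $\bI$ consist of the coproducts $T^{\ten S}$ with $S$ infinite and $|S|<\kappa$. Since $\iota^*$ preserves colimits, it suffices to show that every $R$ is the colimit $LR$ of the objects of $\bI$ over it. This holds for $T^{\ten S}$ with $S$ any infinite set, because that is a $\kappa$-filtered colimit of objects of $\bI$.

In general, adjoin generators in each simplicial degree to build $R_\bullet\to R$, with $R_n=T^{\ten S_n}$ for $S_n$ infinite, such that $\Map(T,R_\bullet)\to\Map(T,R)$ is a hypercover. Products of hypercovers of spaces are hypercovers, so the same holds with any object of $\bI$ in place of $T$. Hence $LR=|LR_\bullet|=|R_\bullet|$. Finally $|R_\bullet|\to R$ is an equivalence, because it becomes one on applying $\Gamma(U,-)$.
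\end{proof}

\begin{theorem}\label{tannaka}
There is an infinite poset $I$, and an $I$-diagram $D$ of infinite-dimensional affine spaces, with $F\simeq\ddef_D$.
\end{theorem}
\begin{proof}
By Lemma \ref{localise}, we may use any small $\infty$-category in place of $I$. Let $D$ be the diagram $R\mapsto\Spec\iota^*R$ on $\bI^{\mathrm{opp}}$. Sending $x\in F(A)$ to the diagram $R\mapsto\Spec R(A,x)$ defines a map $F\to\ddef_D$. By Proposition \ref{standard}(1), it suffices to show that this is an equivalence on loop spaces at the trivial point, for each $A\in\Art_k$.

A loop in $\ddef_D(A)$ is a natural map of $k$-algebras $\iota^*R\to A\ten_k\iota^*R$ lifting the identity, for $R\in\bI$. By Lemma \ref{dense}, we may let $R$ range over all of $\Alg(F)$. By (\ref{adj}), this is the same as a natural map of $k$-algebras $\iota^*\iota_*B\to A\ten_kB$ lifting the counit.

By Lemma \ref{push}, $\iota^*\iota_*B=\O_G(B)$ for $G=\Spf k\by_F\Spf k$. Here $G$ lies over $k$ by the second projection, while the $k$-algebra structure on $\iota^*\iota_*B$ comes from the first. Forgetting that structure, Proposition \ref{points} identifies the natural ring maps with points of $G$ over the $k$-algebra $A$. Restriction of such a map to the constant functor $k$ corresponds to the first projection $G\to\Spf k$. The maps of $k$-algebras are therefore the points of $G$ both of whose projections are the structure map $k\to A$. These are the loops $\gamma$ in $F(A)$.

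It remains to see that this equivalence is induced by our map. The ring $A\ten_k\iota^*\iota_*B$ consists of $B$-valued functions on $\Spf A\by_F\Spf k$. A loop $\gamma$ acts on it by translation, and the counit is evaluation on the tautological section. So the map $\O_G(B)\to A\ten_kB$ associated to $\gamma$ is evaluation at $\gamma$, as required.
\end{proof}

\section{Arrangements}\label{arrangements}

\begin{definition}
An \emph{arrangement} $Z$ consists of a projective space $P=\bP(W)$, a poset $\Pi$, and integral locally closed subschemes $Z_a\subset P$ for $a\in\Pi$, with $Z_a\subset Z_b$ when $a\le b$. We regard it as a diagram on $\Pi^+=\Pi\cup\{\infty\}$, with $Z_\infty=P$. For $B\subset\Pi$, let $\sI_B$ be the ideal sheaf of the closure of $\bigcup_{b\in B}Z_b$, and put $\sI_b=\sI_{\{b\}}$. The arrangement is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] For each chain $a_0<\dots<a_n<a_{n+1}=\infty$, every point of $Z_{a_0}$ has an open neighbourhood in $P$ isomorphic to an affine space, meeting the $Z_{a_r}$ in coordinate subspaces, each of infinite codimension in the next.
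\item[(G2)] The closure of $\bigcup_{a\in\Pi}Z_a$ is thin in $P$.
\item[(G3)] Take $a\in\Pi$, $z\in Z_a$ and $c\ge a$ in $\Pi^+$. Then $\{b\in\Pi:b\not\ge c\}$ is a finite union of sets $B$ for which the stalk $\sI_{B,z}$ either is the unit ideal, or has differentials spanning an infinite-dimensional subspace of $\Omega_{Z_c}\ten k(z)$.
\end{enumerate}
\end{definition}

Condition (G3) is what will make our scheme separated. In this section we turn the diagram $D$ of Theorem \ref{tannaka} into a good arrangement with the same deformations.

\subsection{The construction}

For $j\in I$, put $V_j=\Gamma(D_j,\O)$ and $W_j=V_j\oplus V_j\oplus k$. Consider the four quotients of $W_j$ given by
$$
q_0(v,w,c)=v,\quad q_1(v,w,c)=w,\quad q_2(v,w,c)=v+w+c,\quad q_3(v,w,c)=c.
$$
They define pairwise disjoint linear subspaces of $P_j=\bP(W_j)$. We embed $D_j$ in the first, $\bP(V_j)$, by evaluation. Denote the other three by $L_j^1$, $L_j^2$ and $o_j$; the last is a point.

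For a finite set $K\subset I$, put $P_K=\prod_{j\in K}P_j$ and $W_K=\bigotimes_{j\in K}W_j$. For $K\subset K'$, the points $o_j$ give an inclusion $P_K\subset P_{K'}$, and the maps $q_3$ give a surjection $W_{K'}\to W_K$. Set
$$
W=\varprojlim_KW_K,\qquad P=\bP(W).
$$
The Segre embeddings make the $P_K$ compatibly into closed subschemes of $P$.

Let $\Theta$ be the poset of finite chains $\tau\subset I$ under reverse inclusion, together with symbols $\lambda_j^1,\lambda_j^2$ for $j\in I$. The empty chain is the greatest element, and the $\lambda_j^i$ are comparable with nothing else. Define supports by $|\tau|=\tau$ and $|\lambda^i_j|=\{j\}$. Define subschemes $Y_\theta\subset P_{|\theta|}$ by
$$
Y_\emptyset=\Spec k,\qquad Y_{\lambda^i_j}=L_j^i,\qquad Y_\tau=D_{\min\tau},
$$
the last being embedded by the maps $D_{\min\tau}\to D_j\subset P_j$ for $j\in\tau$. Projections make $Y$ a $\Theta$-diagram.

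\begin{definition}
Let $\Pi$ consist of pairs $(\theta,K)$, with $\theta\in\Theta$ and $K\supset|\theta|$ a finite subset of $I$, under the product order. Set
$$
Z_{\theta,K}=Y_\theta\by P_{K\setminus|\theta|}\subset P_K\subset P.
$$
\end{definition}

\begin{proposition}\label{good}
The arrangement $Z$ is good.
\end{proposition}
\begin{proof}
(G1). Write $a_r=(\theta_r,K_r)$ and take $z\in Z_{a_0}$. For $j\in K_n$, choose $\ell_j\in W_j$ non-zero at $z_j$, taking $\ell_j=(1,0,0)$ if $\theta_0$ is a chain containing $j$. Lift $\bigotimes\ell_j$ to $\ell\in W$. The chart $\{\ell\ne0\}$ of $P$ meets $P_{K_n}$ in $\prod_j\{\ell_j\ne0\}$, embedded as the graph of a polynomial map. Subtracting this map makes it a coordinate subspace of infinite codimension. It remains to choose coordinates on the product.

For $j\notin K_0$ we have $z_j=o_j$, and we centre the coordinates there. If $\theta_0$ is $\emptyset$ or some $\lambda_j^i$, all the conditions are now linear. Otherwise $\theta_0$ is a non-empty chain. For $j\in\theta_0$, the scheme $D_j$ is again a graph in $\{\ell_j\ne0\}$. So that chart has coordinates $(x_j,y_j)$, with $x_j$ coordinates on $D_j=\{y_j=0\}$, and infinitely many $y_j$.

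For each $j\in\theta_0$ other than the least, take the largest $r$ such that $j$ is a non-minimal element of $\theta_r$. Put $i=\min\theta_r$, and replace $x_j$ by $x_j-f(x_i)$, where $f:D_i\to D_j$ is the map in the diagram. This change of coordinates is triangular. By induction along the chain $\theta_r$, the scheme $Y_{\theta_r}$ is cut out by the $y_j$ for $j\in\theta_r$ and the new $x_j$ for non-minimal $j\in\theta_r$. In every case, increasing $\theta$ or $K$ frees infinitely many coordinates.

(G2). Put $e_j=(0,0,1)$ and $e_j'=(-1,0,1)$. Both have $q_3=1$. The first vanishes on $D_j$ and $L_j^1$, and the second on $L^2_j$. Embed $W_K$ in $W$ by tensoring with $e_j$ for all $j\notin K$. For $j\ne l$, $u,v\in W_j$ and $u',v'\in W_l$, the quadric
$$
(v\ten v')(u\ten u')-(v\ten u')(u\ten v')
$$
vanishes on every $P_K$. Infinitely many such quadrics can be chosen in disjoint sets of variables, and their common zero locus is thin.

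(G3). First let $c=\infty$ and $z\in P_K$. Choose $w\in W_K$ non-zero at $z$, and distinct $j,l\notin K$. For $v\in W_j$ and $v'\in W_l$ killed by $q_3$, the quadric
$$
(w\ten v\ten v')(w\ten e_j\ten e_l)-(w\ten v\ten e_l)(w\ten e_j\ten v')
$$
vanishes on every $P_{K'}$. Its differential at $z$ is a non-zero multiple of that of $w\ten v\ten v'$. So we may take $B=\Pi$.

Now let $c=(\theta,K)$, with $w$ as before, and consider the elements $b=(\theta',K')\not\ge c$. If $|\theta'|\not\subset K$, then one of $w\ten\bigotimes_{j\notin K}e_j$ and $w\ten\bigotimes_{j\notin K}e'_j$ vanishes on $Z_b$. Neither vanishes at $z$, so these $b$ form two sets $B$ with $\sI_{B,z}$ the unit ideal.

Group the remaining $b$ according to the value of $b'=(\theta',K\cap K')$. There are finitely many values, and $b'\not\ge c$ because $b'\le b$. The linear projection $P\dashrightarrow\bP(W_K)$ is the identity on $P_K$, and maps $Z_b$ into $Z_{b'}$ wherever it is defined. Pulling back equations along it, we need only check the alternative in (G3) for the single ideal $\sI_{b'}$.

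Suppose then that $z$ lies in the closure of $Z_{b'}$. Recall that $o_j$, $L_j^1$, $L_j^2$ and the closure of $D_j$ are disjoint. If there is some $j\in K\setminus K'$, then $z_j=o_j$, so $j\notin|\theta|$. If there is none, then $\theta'\not\ge\theta$, and disjointness forces $|\theta'|\not\subset|\theta|$. In either case there is a factor $P_j$ of $Z_c$, with $j\in K\setminus|\theta|$, in which $Z_{b'}$ is confined to a linear subspace of infinite codimension. The equations of that subspace have the required differentials.
\end{proof}

\subsection{Deformations of the arrangement}

\begin{proposition}\label{samedef}
There is an equivalence $\ddef_D\simeq\ddef_Z$.
\end{proposition}
\begin{proof}
The elements $(\emptyset,K)$ are cofinal in $\Pi$. We have $\oR\Gamma(P_K,\O)=k$ and $\oR\Gamma(P_K,\O(1))=W_K$. Moreover $W_K=\prod_{K'\subset K}\bigotimes_{j\in K'}\ker q_3$, with projections as transition maps, so $\oR\varprojlim W_K=W$. By (\ref{euler}), the map $\bT(P)\to\varprojlim_{a\in\Pi}\bT(Z_a\to P)$ is therefore an equivalence. This says that forgetting $P$ gives an equivalence $\ddef_Z\to\ddef_{Z|\Pi}$.

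Given a deformation of $D$ over $A$, its rings of functions are free $A$-modules. The formulae above then define deformations of the $P_j$ and of the maps to them from $D_j$, $L_j^i$ and $o_j$. Taking products gives a map $\ddef_D\to\ddef_{Z|\Pi}$, which we now examine on tangent complexes. Until the end of the proof, $Z$ will mean $Z|\Pi$.

For $j\in I$ define two $\Pi$-diagrams. Let $Q^j_{\theta,K}$ be $P_j$ if $j\in K$ and a point otherwise. Let $R^j_{\theta,K}$ be $P_j$ if $j\in|\theta|$ and a point otherwise. In $Q^j$, the point maps to $P_j$ as $o_j$. Then $Z=Y\by_{\prod R^j}\prod Q^j$, so
$$
\bT(Z)=\bT(Z\to Y)\by_{\prod_j\bT(Z\to R^j)}\prod_j\bT(Z\to Q^j).
$$
We calculate the three terms, using the fact that the projections $Z_{\theta,K}\to Y_\theta$ have derived direct image $\O$.

The map $\Pi\to\Theta$ is a cocartesian fibration with directed fibres, so left Kan extension along it is the colimit over $K$. Together with Lemma \ref{localise}, this gives
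$$
\bT(Z\to Y)\simeq\bT(Y)\simeq\bT(D)\by\prod_j\big(\bT(L_j^1)\by\bT(L_j^2)\big).
$$
The diagram $R^j$ is the right Kan extension of the constant diagram $P_j$ on the subposet where $j\in|\theta|$. This subposet has three components, in which the elements with $\theta=\{j\}$, $\lambda^1_j$ and $\lambda^2_j$ are respectively cofinal. So
$$
\bT(Z\to R^j)\simeq\bT(D_j\to P_j)\by\bT(L_j^1\to P_j)\by\bT(L_j^2\to P_j).
$$
A map $Z\to Q^j$ is a map to the constant diagram $P_j$, identified with $o_j$ on the subposet where $j\notin K$. By cofinality of the $(\emptyset,K)$, the complex $\bT(Z\to Q^j)$ is thus the fibre of $\bT(P_j)\to\bT(o_j\to P_j)$.

We obtain a projection $\bT(Z)\to\bT(D)$, left inverse to the map we are studying. By (\ref{euler}), its fibre is the product over $j$ of the two-term complexes
$$
\End(W_j)/k\to\frac{\Hom(W_j,V_j)}{V_j\cdot q_0}\oplus\Hom(\ker q_1,V_j)\oplus\Hom(\ker q_3,k)\oplus\Hom(\ker q_2,V_j),
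$$
whose components are given by composing with $q_0,q_1,q_3,q_2$. It suffices to show that this map is bijective.

The map to the first three summands is surjective. Modulo scalars, its kernel consists of the endomorphisms $(v,w,c)\mapsto(fv,g(w),0)$, for $f\in V_j$ and $g\in\End(V_j)$. Identify $\ker q_2$ with $V_j\oplus k$ by $(v,c)\mapsto(v,-v-c,c)$. The last component then becomes
$$
(f,g)\mapsto(f-g,\,-g(1))\in\End(V_j)\oplus V_j.
$$
This is bijective, since $f=(f-g)(1)+g(1)$.
\end{proof}

\section{Schemes from arrangements}\label{blowup}

Fix a good arrangement $Z$. We will blow up all the $Z_a$, keeping only the open part where this process is locally finite.

\subsection{Blowing up in families}

For a finite chain $\sigma\subset\Pi$, possibly empty, let $\cA_\sigma=[\bA^1/\bG_m]^\sigma$, defined over $\Z$. For $\tau\subset\sigma$, the stack $\cA_\tau$ is the open substack of $\cA_\sigma$ where the other coordinates are invertible. Let $\cA$ be the union of these stacks. It carries coordinate divisors $E_a$ for $a\in\Pi$. Put $\Delta_b=\sum_{a\le b}E_a$ for $b\in\Pi$, and $\Delta_\infty=\cA$. This is a $\Pi^+$-diagram of closed substacks.

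\begin{definition}
Given a deformation $Z_A$ of $Z$ over $A\in\Art$, let $\cX_A$ send a derived $A$-scheme $S$ to the space of pairs consisting of a map $S\to\cA$ and a map of diagrams $\Delta\by_\cA S\to Z_A$ over $A$. When $A=k$, write $\cX$ for this stack, $\pi:\cX\to P$ for the component at $\infty$, and $\cX_\sigma$ for the preimage of $\cA_\sigma$.
\end{definition}

The construction is functorial in $Z_A$ and commutes with base change. Over $\cA_\sigma$, the diagram $\Delta$ is left Kan extended from $\sigma^+=\sigma\cup\{\infty\}$, so $\cX_\sigma$ depends only on $Z|\sigma^+$. In particular $\cX_\emptyset=P$.

Take $\sigma=\{a_0<\dots<a_n\}$ and a chart $N$ as in (G1). Divide its coordinates into blocks $x^{(0)},\dots,x^{(n+1)}$, so that $Z_{a_r}$ is defined by $x^{(s)}=0$ for all $s>r$.

\begin{lemma}\label{chart}
Over $N$, we have
$$
\cX_\sigma=\big[\Spec k[t_0,\dots,t_n,u^{(0)},\dots,u^{(n+1)}]/\bG_m^\sigma\big],\qquad x^{(s)}=t_0\cdots t_{s-1}u^{(s)},
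$$
where $t_r$ has weight $\epsilon_r$ and $u^{(s)}$ has weight $-(\epsilon_0+\dots+\epsilon_{s-1})$. The same description holds for $\cX_A$, with $A$ in place of $k$.
\end{lemma}
\begin{proof}
The flag is a product of flags indexed by the coordinates. For a coordinate in block $s$, the flag is a point at $a_r$ for $r<s$, and is $\bA^1$ for $r\ge s$. A map to this flag is a function on $S$, together with a nullhomotopy on $\Delta_{a_{s-1}}$ if $s>0$. That is a section of $\O(-E_{a_0}-\dots-E_{a_{s-1}})$, which gives the formula.

Over $A$, lift each coordinate in block $s$ to a function on the deformation of $N$, with a nullhomotopy on the deformation of $Z_{a_{s-1}}\cap N$ if $s>0$. This gives a map to the standard flag over $A$. It is an equivalence because it is one over $k$.
\end{proof}

Every point of $\cX$ lies in the closed stratum $t_0=\dots=t_n=0$ of a unique $\cX_\sigma$. It then lies over $Z_{\min\sigma^+}$, so it belongs to one of these charts. Each stratum is flat over the corresponding $Z_{\min\sigma^+}$. Note also that $\sI_b\O_\cX\subset\O(-\Delta_b)$ for all $b\in\Pi$.

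\begin{definition}
Let $X\subset\cX$ be the largest open substack on which $\sI_b\O_\cX=\O(-\Delta_b)$ for all $b\in\Pi$.
\end{definition}

\begin{proposition}\label{scheme}
The stack $X$ is an integral, separated, uniformly rational scheme, and its complement in $\cX$ is thin.
\end{proposition}
\begin{proof}
Take a point $x$ in the closed stratum of $\cX_\sigma$, and put $z=\pi(x)$.

If $x\in X$, the conditions for $b\in\sigma$ say that each of the blocks $u^{(1)},\dots,u^{(n+1)}$ has a coordinate not vanishing at $x$. The weights of these coordinates form a basis of the character lattice, so inverting them in Lemma \ref{chart} gives an affine space. Hence $X$ is a uniformly rational scheme. It is irreducible, because $\cX_\emptyset=P$ is dense in $\cX$.

Next we show that if $x$ has finite height, then $x\in X$. For $\sigma=\emptyset$ this follows from (G2). In general, sort the elements $b\in\Pi$ by the number $r$ of elements of $\sigma$ which are $\le b$. Then $b\not\ge a_r$, and $\Delta_b$ is defined on $\cX_\sigma$ by $t_0\cdots t_{r-1}$. Apply (G3) with $c=a_r$. Since there are finitely many $r$ and $B$, it suffices to treat those $b$ which have a given $r$ and lie in a given $B$.

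If $r=0$, then $\sI_{B,z}$ is the unit ideal, because $z$ has finite height in $Z_{a_0}$ by flatness. This gives the required equalities near $x$.

If $r>0$ and $B$ contains such a $b$, then $\sI_B\subset\sI_{a_{r-1}}$. So $\sI_{B,z}$ contains infinitely many functions $y$ whose differentials on $Z_{a_r}$ are independent at $z$. Consider the fibre of the closed stratum over $z$. The function $y/(t_0\cdots t_{r-1})$ restricts on it to the linear form in $u^{(r)}$ given by the differential of $y$. Since $x$ has finite height in this fibre, one of these forms is non-zero at $x$. The corresponding $y$ then generates $\O(-\Delta_b)$ near $x$, for all the $b$ in question at once. Thus the complement of $X$ is thin.

For separatedness, note that every point in the closure of the diagonal of $X$ is a specialisation of its generic point. So it suffices to show that two maps $f,g:\Spec V\to X$ extending the generic point coincide, where $V$ is a valuation ring of the function field. As $P$ is separated, $\pi f=\pi g$. By the definition of $X$, the divisor $\Delta_b$ then has the same multiplicity along $f$ as along $g$, for every $b$.

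Only finitely many $E_a$ meet $f$ or $g$. If their multiplicities along $f$ and $g$ differed, a minimal such $a$ would give different multiplicities for $\Delta_a$. Hence they all agree, and $f$ and $g$ land in the same chart of Lemma \ref{chart}. After acting by the torus, they have the same coordinates $t_r\neq0$. They then have the same coordinates $u^{(s)}=x^{(s)}/(t_0\cdots t_{s-1})$, so $f=g$.
\end{proof}

Let $X_A\subset\cX_A$ be the open substack with the same points as $X$. By Lemma \ref{chart}, it is a derived scheme deforming $X$.

\begin{proposition}\label{blowdef}
The map $\ddef_Z\to\ddef_X$ given by $Z_A\mapsto X_A$ is an equivalence.
\end{proposition}
\begin{proof}
Write $\bT(\cX)=\oR\Hom(\bL_{\cX/k},\O)$ and $\bT(\cX/\cA)=\oR\Hom(\bL_{\cX/\cA_k},\O)$. Automorphisms of $Z_A$ act on $\cX_A$ over $\cA$, so the map on tangent complexes factors as
$$
\bT(Z)\xrightarrow{\alpha}\bT(\cX/\cA)\xrightarrow{\beta}\bT(\cX)\to\bT(X).
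$$
The last map is an equivalence by Proposition \ref{scheme} and Lemma \ref{hartogs}. By the definition of $\cX$, the complex $\bT(\cX/\cA)$ governs deformations of the tautological map of diagrams $\mathrm{ev}:\Delta\by_\cA\cX\to Z$, and $\alpha$ is pullback along $\mathrm{ev}$.

The $\cX_\sigma$ form an open cover of $\cX$ closed under intersections. Likewise, the nerve of $\Pi^+$ is the union of the simplices $\sigma^+$. Hence $\alpha$ and $\beta$ are the limits over $\sigma$ of the corresponding maps for $Z|\sigma^+$ and $\cX_\sigma$, and we may fix $\sigma=\{a_0<\dots<a_n\}$.

Remove from $P$ the closed set $\bigcup_r(\overline{Z_{a_r}}\setminus Z_{a_r})$. It misses $Z_{a_0}$. For $0<r\le n+1$ it meets $Z_{a_r}$ inside the closure of $Z_{a_{r-1}}$, which is thin in $Z_{a_r}$ by (G1). Its preimage in $\cX_\sigma$ is thin too, by flatness of the strata. By Lemma \ref{hartogs}, none of the complexes has changed. The $Z_{a_r}$ are now closed. Near any point of $P$, some initial segment of them is empty, and $\cX_\sigma$ is described by Lemma \ref{chart} for the rest of the chain.

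In that description, the weight $0$ part of $k[t,u]$ is $k[x]$, and the weight $\epsilon_r$ part is $t_rk[x]$. Multiplication by $t_0\cdots t_r$ identifies the part of weight $-(\epsilon_0+\dots+\epsilon_r)$ with the ideal $(x^{(s)}:s>r)$. Thus
$$
\oR\pi_*\O=\O_P,\qquad\oR\pi_*\O(E_{a_r})=\O_P,\qquad\oR\pi_*\O(-\Delta_{a_r})=\sI_{a_r}.
$$
The first and third formulae give $\oR\,\mathrm{ev}_*\O=\O_{Z_a}$ for every $a\in\sigma^+$, so $\alpha$ is an equivalence. The tangent complex of $\cA_\sigma$ is the sum of the cones of the maps $\O\to\O(E_{a_r})$. By the first two formulae, its pullback to $\cX_\sigma$ has no cohomology, so $\beta$ is an equivalence.
\end{proof}

\subsection{The realisation theorem}

\begin{theorem}\label{main}
For any field $k$ and any absolute derived deformation functor $F$, the following are equivalent:
\begin{enumerate}
\item $\H^i(F)=0$ for all $i<-1$;
\item $F\simeq\ddef_X$ for some $k$-scheme $X$;
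\item $F\simeq\ddef_X$ for some integral, separated, uniformly rational $k$-scheme $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) because $\bL_{X/k}$ is connective. Given (1), Theorem \ref{tannaka} and Propositions \ref{good}, \ref{samedef} and \ref{blowdef} give
$$
F\simeq\ddef_D\simeq\ddef_Z\simeq\ddef_X,
$$
and $X$ has the stated properties by Proposition \ref{scheme}.
\end{proof}

\begin{corollary}\label{overL}
Let $\L$ be a complete local Noetherian ring with residue field $k$. A derived deformation functor $F$ over $\L$ is that of a $k$-scheme if and only if $\H^{<-1}(F/\L)=0$ and $F$ is the restriction to $\Art_\L$ of an absolute functor. In that case, $F$ is the functor associated in \cite{Pri2} to the SDC of a scheme.

The second condition is automatic if $\L=W(k)$ with $k$ perfect of characteristic $p$, or if $\L=k$ is algebraic over $\Q$.
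\end{corollary}
\begin{proof}
Restriction to $\Art_\L$ does not change cohomology, so the first part follows from Theorem \ref{main} and Proposition \ref{agree}. In the two special cases $\bL_{\L/\Z}\ten_\L k=0$. Every object of $\Art$ then has a contractible space of $\L$-algebra structures, so $\Art_\L\simeq\Art$.
\end{proof}

\begin{examples}
Let $\L$ be as in the last sentence of Corollary \ref{overL}.
\begin{enumerate}
\item For every SDC $E$ over $\L$ there is a scheme $X$ with $\ddef_E\simeq\ddef_X$, since $\H^i(\ddef_E)=\H^{i+1}(E)$ by \cite{Pri2} Proposition 4.7.
\item Every complete local Noetherian $\L$-algebra with residue field $k$ is the universal deformation ring of a scheme without infinitesimal automorphisms. No smooth parameters are added. More generally, every pro-object of $\Art_\L$ is a derived deformation ring of a scheme.
\item Every smooth formal group $G$ over $\L$ is the formal automorphism group of the unique lift of a scheme $X$ with $\H^{>0}(X,\mathscr T_X)=0$. For this, take $F=BG$.
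\item If $k$ is algebraic over $\Q$, then every differential graded Lie algebra with no cohomology in negative degrees governs the derived deformations of a scheme, under the equivalence of \cite{Pri1} and \cite{Lur1}.
\end{enumerate}
\end{examples}

\begin{example}
The second condition in Corollary \ref{overL} cannot be dropped in general. Take $\L=k=\Q(\lambda)$ and $F=\Spf k[[x,y]]/(f)$, where $f=xy(x-y)(x-\lambda y)$. If $F$ were restricted from an absolute functor, then its pullbacks along the maps $k\to k[\epsilon]$ given by $\lambda\mapsto\lambda$ and $\lambda\mapsto\lambda+\epsilon$ would be isomorphic deformations. Thus $\partial f/\partial\lambda$ would lie in $(f,f_x,f_y)$. The quartics in this ideal form the tangent space to the $\mathrm{GL}_2$-orbit of $f$. This space does not contain $\partial f/\partial\lambda$, because the $j$-invariant of the four lines has non-zero derivative in $\lambda$. So $F$ does not come from any scheme.
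\end{example}

\begin{remark}\label{size}
We cannot require $X$ to be locally of finite type in Theorem \ref{main}. Over $\Q$, take $F$ corresponding to a simple Lie algebra $\mathfrak g$ of uncountable dimension, placed in degree $0$. Then $\mathfrak g=\Gamma(X,\mathscr T_X)$ embeds in the vector fields on some affine open subscheme, and these have countable dimension if that subscheme is of finite type. We do not determine which functors come from schemes of finite type, or from proper schemes.
\end{remark}

\appendix

\section{Comparison with \cite{Pri2}}\label{compare}

Fix a complete local Noetherian ring $\L$ with residue field $k$. Let $E(X)$ be the SDC of a $k$-scheme $X$ (\cite{Pri2} Examples 3.8), and $\ddef_{E(X)}$ the functor of \cite{Pri2} Definition 4.4. By \cite{Pri2} Propositions 4.5--4.7 and Example 3.17, this is a derived deformation functor over $\L$. Its tangent complex is $\oR\Hom(\bL_{X/k},\O_X)[1]$, and on discrete rings it is the classical deformation groupoid.

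\begin{proposition}\label{agree}
If $X$ is separated and uniformly rational, then $\ddef_{E(X)}$ is equivalent to the restriction of $\ddef_X$ to $\Art_\L$.
\end{proposition}
\begin{proof}
The monad and comonad defining $E(X)$ commute with restriction to open subschemes $U$. So $\ddef_{E(U)}$ is functorial in $U$, as are the descriptions just quoted. The affine open subschemes $U$ which are open in affine spaces form a cover closed under intersections. Checking on tangent complexes, $\ddef_{E(X)}$ and $\ddef_X$ are the limits of $\ddef_{E(U)}$ and $\ddef_U$ over this cover.

For such $U$, the cotangent complex is a free module, so both functors have cohomology only in degree $-1$. They agree on discrete rings, naturally in $U$. It therefore suffices to show that any $G$ over $\L$ with cohomology only in degree $-1$ is left Kan extended from discrete rings.

Such a $G$ is smooth, so it has a point $\Spf\L\to G$. This map is smooth, hence objectwise surjective on $\pi_0$, so $G$ is the objectwise colimit of its \v Cech nerve. By Proposition \ref{standard}(3), the terms of the nerve are formal affine spaces over $\L$. These are filtered colimits of functors corepresented by discrete Artinian rings, which proves the claim.
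\end{proof}

\end{document}
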